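\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{Polynomial bounds for $C^*$-equivalences of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite graphs which are related by explosions and primitive transfers are shown to be so related through graphs of polynomial size. Polynomially many moves suffice for strongly connected graphs, while exponentially many can be necessary in general. The same method decides, in polynomial space, flow equivalence of shifts of finite type and both isomorphism and Morita equivalence of the $C^*$-algebras of finite graphs.
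\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------

Given a finite directed graph $E$, there are several ways to alter $E$ without changing its groupoid $\mathcal G_E$ or its $C^*$-algebra $C^*(E)$. In \cite{DS} Drinen and Sieben, building on \cite{EFW}, studied two of these, explosion and primitive transfer. They asked whether the two moves account for all isomorphisms between graph groupoids. They also pointed out two obstacles to testing whether given graphs are related by the moves: the equivalence classes are very large, and one does not know how far the graphs must be exploded.

Much is now known about which moves generate which relations. Following Franks \cite{franks}, Boyle and Huang \cite{boyle,BH} reduced flow equivalence to an equivalence of block matrices. In \cite{MM} Matsumoto and Matui classified the groupoids of strongly connected graphs. In \cite{ERRS} Eilers, Restorff, Ruiz, and S{\o}rensen classified the unital graph algebras and described Morita equivalence by moves, and finer relations were treated in \cite{AER,ER}. These results do not bound the graphs that have to be visited. In \cite{BS} Boyle and Steinberg showed that flow equivalence and the $C^*$-algebraic relations are decidable. Their procedure rests on an algorithm of Grunewald and Segal \cite{GS} which, as they note, has not been proved to be primitive recursive.

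In this paper we make the theory quantitative. In Section~\ref{sec-size} we show that if two graphs with at most $n$ vertices and no multiple edges are related by explosions and primitive transfers, then they are so related through such graphs with $n^{O(1)}$ vertices (Theorem~\ref{thm-size}). Sinks, sources and arbitrary component structure are allowed, and the exponent is absolute.

In Section~\ref{sec-class} we show that this relation can be decided in polynomial space, as can flow equivalence and isomorphism and Morita equivalence of the $C^*$-algebras (Theorem~\ref{thm-pspace}). We then prove that strongly connected graphs with isomorphic groupoids are joined by $n^{O(1)}$ moves, which can be found in polynomial time (Theorem~\ref{thm-irred}). Without bounds, and for a slightly different list of moves, the latter statement is due to Eilers and Ruiz \cite{ER}. In Section~\ref{sec-counter} we show that graphs with five components can require $2^{cn}$ moves. Thus in general the graphs can be kept small, but the sequence cannot be kept short.

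The tools are developed in Sections~\ref{sec-blocked}--\ref{sec-positive}. The passage from moves to matrix operations follows \cite{franks,boyle}, and the use of a source to record the unit follows \cite{AER}. The main arithmetic step, in Section~\ref{sec-lattices}, breaks an arbitrarily large isomorphism of lattices into small isomorphisms between small lattices. It draws on the reduction theory of \cite{BHC,LLL} and imitates the walk through reduced ideals of a real quadratic field. For another approach to the complexity of lattice isomorphism, under a hypothesis on the underlying algebra, see \cite{BHJ}.

%------------------------------------------------------------------
\section{Preliminaries}
%------------------------------------------------------------------

All graphs are finite. They need not be connected, and isomorphic graphs are identified. A graph is \emph{simple} if it has no multiple edges; loops are permitted. The \emph{size} $|E|$ is the number of vertices plus the number of edges. We write $A$ for the vertex matrix, $A_v$ for its rows, and $e_v$ for the standard basis vectors. A \emph{source} is a vertex which emits edges but receives none.

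An \emph{explosion} at $v$ divides the edges leaving $v$ into two nonempty sets, gives them to new vertices $v'$ and $v''$ which replace $v$, and replaces each edge into $v$ by one edge into each of $v'$ and $v''$. If $p\ne m$, $m$ is not a sink, and $A_p=A_m+r$ with $r\geq0$, then a \emph{primitive transfer} replaces $A_p$ by $e_m+r$. The transfers of \cite{DS}, which may use several vertices $m$, are composites of these. We call the inverse operation \emph{bypassing} the edge from $p$ to $m$. It adds row $m$ of $A-I$ to row $p$. A \emph{move} is an explosion, a primitive transfer, or the inverse of one, and graphs joined by moves are \emph{explosion-primitive equivalent}.

Sources can be split and merged by moves. To \emph{eliminate} a vertex which has no loop and is not a sink, we bypass all edges into it, leaving those from sources until last, and then merge it with the other sources. Given an edge from $p$ to $q\neq p$ which is not the only edge leaving $p$, the \emph{column move} along it explodes $p$ so that $p''$ emits only this edge, and then eliminates $p''$. Let $u_v-1$ be the number of edges from sources to $v$. On the vertices other than sources, the column move adds column $p$ of $A-I$ to column $q$, and it adds $u_p$ to $u_q$ (see \cite[Section 3]{AER}).

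The next lemma permits us to work with multiple edges.

\begin{lem}\label{lem-simple}
If simple graphs are joined by $N$ moves through graphs of size at most $s$, then they are joined by $O((N+1)s)$ moves through simple graphs with $O(s)$ vertices.
\end{lem}

\begin{proof}
Let $\hat E$ be the complete explosion of $E$. Its vertices are the edges and the sinks of $E$, and $e$ points to the edges leaving its range, or to its range if that is a sink. This graph is simple, and if $E$ is simple then so is every graph on the way from $E$ to $\hat E$.

If $F$ is an explosion of $E$ at $v$, we obtain $\hat F$ by exploding $\hat E$ at each edge of $E$ with range $v$. Suppose that $F$ is a transfer of $E$, in which copies $g_f$ of the edges $f$ leaving $m$ are replaced by an edge $g$. In $\hat E$ the vertices $g_f$ and $f$ have equal rows, so a transfer makes $g_f$ point to $f$ alone. After these transfers we have the complete explosion of $\hat F$ at $g$.
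\end{proof}

Throughout, $n\ge2$ bounds the size of the input, and ``polynomial'' means $n^{O(1)}$. A rational number is \emph{short} if it has polynomially many digits. A matrix is short if it has polynomial dimensions and short entries, and a lattice or rational subspace is short if it has a short basis.

By \cite{KB}, Hermite and Smith forms, with their transforming matrices, can be computed in polynomial time. Hence a solvable short linear system over $\Z$ or $\Q$ has a short solution, and its homogeneous solutions have a short basis. The same algorithm writes a short element of $SL_d(\Z)$ as a product of polynomially many matrices $I+ce_{ij}$ with $c$ short. We also use the fact that a nonzero polynomial of degree $\delta$ is nonzero at some point with coordinates in $\{0,\dots,\delta\}$. In particular, a short space of matrices which contains an invertible matrix contains a short invertible matrix.

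%------------------------------------------------------------------
\section{Blocked Matrices}\label{sec-blocked}
%------------------------------------------------------------------

A vertex is \emph{recurrent} if it lies on a cycle, and a \emph{component} is a maximal set of mutually reachable recurrent vertices. The components and sinks of a graph form a poset, in which $I\succeq J$ means that there is a path from $I$ to $J$. Sinks, and components consisting of a single cycle, are \emph{thin}. The other components are \emph{thick}. Isomorphisms of these posets must preserve the three types.

Fix such a poset, and an index set divided into corresponding nonempty blocks, the thin blocks being singletons. Write $p\succeq q$ if this holds for their blocks, and add a row index $*$ above all the others. A position $(p,q)$ is \emph{allowed} if $p\succeq q$ and it is not the diagonal position of a thin block. A \emph{blocked matrix} is an integer matrix which vanishes outside the allowed positions. Its row $*$ is the \emph{top row}.

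An \emph{elementary operation} adds $\pm$ row $q$ to row $p$, or $\pm$ column $p$ to column $q$, where $p\succeq q$ and $p\ne q$. Matrices joined by elementary operations are \emph{equivalent}. Call a square matrix \emph{triangular} if its $(p,q)$ entry vanishes unless $p\succeq q$. Then $M$ and $M'$ are equivalent exactly when
\begin{equation}\label{eq-equiv}
UM=M'V
\end{equation}
for triangular integer matrices $U,V$ whose diagonal blocks have determinant $1$. A \emph{stabilization} adjoins to a thick block an index whose row and column are zero except for $-1$ on the diagonal. Matrices with equivalent iterated stabilizations are \emph{stably equivalent}. Reordering a block is a stable equivalence, since we may negate both the row and the column of a new index.

Suppose that a set $D$ of vertices of $E$ contains the sinks and meets every cycle. Define $x_v\in\Z^D$ by $x_v=e_v$ for $v\in D$ and $x_v=\sum_wA_{vw}x_w$ otherwise. Let $M(E,D)$ have top row $\sum_{v\in E^0}x_v$, zero rows at the sinks, and rows $\sum_wA_{vw}x_w-e_v$ at the other $v\in D$. We write $M(E)$ when $D$ consists of the thick components and one vertex from each thin block.

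\begin{lem}\label{lem-inv}
If $E$ and $F$ are explosion-primitive equivalent, then their posets can be identified so that $M(E)$ and $M(F)$ are stably equivalent.
\end{lem}

\begin{proof}
If the representative $c$ of a thin cycle is replaced by the next vertex $c'$, the matrix changes by a substitution $e_c=e_{c'}+y$, with $y$ supported on lower blocks, and by the addition of multiples of the row of the cycle to higher rows. These are elementary operations. Removing a vertex $t$ of a thick block from $D$, when its diagonal entry is $-1$, amounts to clearing column $t$ and row $t$ and then destabilizing.

Let $F$ be an explosion of $E$ at $v$. If $v$ is not recurrent, the matrix does not change. Otherwise take $v\in D$. If only $v'$ is recurrent, the matrix changes by the substitution $e_v=e_{v'}+x_{v''}$. If both $v'$ and $v''$ are recurrent, their component is thick. In $M(F)$ add row $v''$ to row $v'$, subtract column $v'$ from column $v''$, and clear row $v''$ with column $v''$. The result is a stabilization of $M(E)$.

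Let $F$ be a transfer of $E$, with new edge $g$ from $p$ to $m$. Paths in $E$ correspond bijectively to paths in $F$ which do not end in $g$. So the posets agree, and every recurrent vertex of $F$, except possibly $m$, is recurrent in $E$. Choose $D$ for $F$ so that the thin cycles are represented by vertices recurrent in $E$, and so that $p\in D$ if $p$ is recurrent. By the first paragraph, $M(E,D)$ is stably equivalent to $M(E)$. If $m\notin D$ then $M(E,D)=M(F,D)$. If $m\in D$ they differ by multiples of row $m$ in other rows $v\succeq m$.
\end{proof}

The following result of Boyle and Huang is \cite[Corollary 4.11]{BH}, in the form given in \cite[Appendix]{BS}. To match their conventions, negate the matrices and regard $*$ as a thin block with a zero column.

\begin{lem}\label{lem-cancel}
Stably equivalent matrices are equivalent once each thick block has been stabilized to a common size exceeding both of its original sizes by at least three.
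\end{lem}

%------------------------------------------------------------------
\section{Chains of Lattices}\label{sec-lattices}
%------------------------------------------------------------------

Even for short $M$ and $M'$, there may be no short solution of \eqref{eq-equiv}. We will show that there is always a chain of short solutions. Let $\A$ be a short unital subalgebra of $M_d(\Q)$.

\begin{lem}\label{lem-form}
If $\A$ is semisimple, then $\A_\R$ is closed under adjoints for an inner product $Q$ on $\R^d$ which is within a factor $2^{n^{O(1)}}$ of the standard one.
\end{lem}

\begin{proof}
Choose a short $a\in\A$ at which the discriminant of the reduced characteristic polynomial is nonzero. The spectral projections $P_\mu$ of $a$ are then minimal idempotents of $\A_\C$. In each simple factor fix one of them, $P_\nu$. For every other $P_\mu$ in that factor choose a member $b$ of the short basis of $\A$ with $T_\mu=P_\mu bP_\nu\ne0$. Let $S$ be the Hermitian form which makes the eigenspaces of $a$ orthogonal, is standard on each $P_\nu\C^d$, and makes each $T_\mu:P_\nu\C^d\to P_\mu\C^d$ isometric. Then $\A_\C$ is closed under $S$-adjoints.

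The entries and minors of $P_\mu$ and $T_\mu$ lie in $\Q(\mu,\nu)$, which has degree at most $d^2$, and they have polynomial logarithmic height. By Liouville's inequality, the nonzero ones have modulus between $2^{-n^{O(1)}}$ and $2^{n^{O(1)}}$. The same then holds for the nonzero singular values, so $S$ satisfies the required bound.

The conjugate form $\bar S$ has the same properties. Thus $k=S^{-1}\bar S$ normalizes $\A_\C$. Conjugation by $k$ is diagonalizable with positive eigenvalues, so $k^{1/2}$ also normalizes $\A_\C$. Hence $\A_\C$ is closed under adjoints for the geometric mean $Q=Sk^{1/2}$. The geometric mean is symmetric and monotone in its arguments, so $Q$ is real and satisfies the bound.
\end{proof}

We call a basis $v_1,\dots,v_d$ of a Euclidean lattice \emph{reduced} if it is reduced in the sense of \cite{LLL}. Reduced bases exist, and being reduced is a closed condition on the inner product. The Gram--Schmidt coefficients of a reduced basis have modulus at most $1/2$. Both $v_i$ and its Gram--Schmidt vector have length within a factor $2^d$ of the $i$-th successive minimum $\lambda_i$.

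\begin{lem}\label{lem-reduced}
Give $\R^d$ any inner product. Suppose that some integer matrices of norm at most $C$, where $C\geq1$, span an algebra which is closed under adjoints. Let $b$ be one of them or the identity. If the columns of $\beta$ and of $\beta'$ are reduced bases of $\Z^d$, then the entries of $\beta^{-1}b\beta'$ are bounded by $(2^dC)^{O(d)}$.
\end{lem}

\begin{proof}
Call $i$ a gap if $\lambda_{i+1}>2^dC\lambda_i$. At a gap, the lattice vectors shorter than $\lambda_{i+1}$ span a space $W$ of dimension $i$. This space contains the first $i$ vectors of either basis, and their images under the given matrices. So $W$ is invariant under the algebra, and therefore so is $W^\perp$.

It follows that the matrix of $b$ between the two Gram--Schmidt bases is block diagonal, with the blocks separated at the gaps. Within a block, ratios of successive minima are at most $(2^dC)^d$, so this matrix satisfies the bound. Returning to $\beta$ and $\beta'$ multiplies it by unitriangular matrices with entries at most $2^d$.
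\end{proof}

\begin{prop}\label{prop-chain}
Let $\Lambda,\Lambda'$ be short lattices of full rank in $\Q^d$, and let $c$ be any invertible element of $\A$ with $c\Lambda=\Lambda'$. There are short lattices $\Lambda=\Lambda_0,\dots,\Lambda_N=\Lambda'$ and short $c_i\in\A$ such that $c_i\Lambda_{i-1}=\Lambda_i$, and $c_N\cdots c_1\equiv c$ modulo the radical of $\A$. The bounds do not depend on $c$.
\end{prop}

\begin{proof}
We may take $\Lambda=\Z^d$. First assume that $\A$ is semisimple. Its centralizer $\B$ has a short integral basis $b_1,\dots,b_r$, and the centralizer of $\B$ is $\A$. Choose $Q$ by Lemma~\ref{lem-form}, so that $\B_\R$ is also closed under adjoints, and put
$$Q_t(x,y)=(1-t)Q(x,y)+tQ(cx,cy),\qquad 0\le t\le1.$$
Since $c$ commutes with $\B_\R$, each $b_j$ has the same adjoint for all $t$, and its $Q_t$-norm is at most its $Q$-norm.

By compactness, only finitely many bases of $\Z^d$ are reduced for some $Q_t$, and each is reduced on a closed set of $t$. As $[0,1]$ is connected, there are bases $\beta_0,\dots,\beta_N$ such that $\beta_0$ is reduced for $Q_0$, $\beta_N$ is reduced for $Q_1$, and consecutive bases are reduced for a common $Q_t$. By Lemma~\ref{lem-reduced}, the matrices $\beta_i^{-1}b_j\beta_i$ and $\beta_i^{-1}\beta_{i-1}$ are short. So for each $i$ there is a short invertible $f_i$ with
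$$b_jf_i=f_i\,\beta_i^{-1}b_j\beta_i\qquad(1\le j\le r).$$
We may take $f_0=\beta_0$ and $f_N=c\beta_N$, because these are $Q$-reduced bases of short lattices. Set
$$\Lambda_i=f_i\Z^d,\qquad c_i=f_i\beta_i^{-1}\beta_{i-1}f_{i-1}^{-1}.$$
Each $c_i$ is short and commutes with $\B$, and $c_N\cdots c_1=c$.

In general the radical $\mathcal J$ of $\A$ is the kernel of the trace form, so it is short. So are the spaces $W_j=\mathcal J^j\Q^d$. The algebra $\bar\A=\A/\mathcal J$ acts faithfully on $\bigoplus_jW_j/W_{j+1}$, and $\det\bar a=\det a$. Apply the semisimple case to the associated graded lattices of $\Lambda$ and $\Lambda'$, obtaining $\bar c_1,\dots,\bar c_N$.

The product $\bar c_i\cdots\bar c_1$ carries one short lattice onto another. Although its entries may be very large, it has a short common denominator and a short determinant. Its lift $a_i\in\A$ under a fixed short linear section has the same two properties. Hence $\Lambda_i=a_i\Z^d$ has short index in $m^{-1}\Z^d$ for a short integer $m$, and its Hermite basis is short. At the ends we use $a_0=1$ and $a_N=c$ instead.

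The conditions $x\in\A$, $x\Lambda_{i-1}\subseteq\Lambda_i$, $\bar x=\bar c_i$ form a short linear Diophantine system. It is solved by $a_ia_{i-1}^{-1}$, so it has a short solution $c_i$. The two solutions have the same determinant, so $c_i\Lambda_{i-1}=\Lambda_i$.
\end{proof}

\begin{cor}\label{cor-chain}
Equivalent short blocked matrices are joined by elementary operations through short matrices.
\end{cor}

\begin{proof}
Let $g=U\oplus V$ be an equivalence as in \eqref{eq-equiv}, and let $f$ be a short invertible rational triangular solution of the same equation. Let $\A$ be the algebra of all $X\oplus Y$ with $X,Y$ rational triangular and $XM=MY$. Apply the proposition to $c=f^{-1}g$, $\Lambda=\Z^d$ and $\Lambda'=f^{-1}\Z^d$.

Each $\Lambda_i$ is the image of $\Z^d$ under a triangular pair. So $\Lambda_i=f_i\Z^d$ for a short triangular pair $f_i=U_i\oplus V_i$. Indeed, in each summand and for each block $I$, we project to $I$ the vectors of $\Lambda_i$ supported on blocks $\succeq I$, and take short lifts of a short basis of the image. At the ends take $f_0=1$ and $f_N=f^{-1}$.

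Now $M_i=U_i^{-1}MV_i$ is short, and the short unimodular pair $g_i=f_i^{-1}c_if_{i-1}$ carries $M_{i-1}$ to $M_i$. By changing signs of columns of $f_1,\dots,f_{N-1}$ in turn, we give the diagonal blocks of $g_1,\dots,g_{N-1}$ determinant $1$. The same then holds for $g_N$, since $g^{-1}g_N\cdots g_1$ is unipotent. Finally, each $g_i$ is a product of polynomially many short powers of elementary operations, and all the partial products are short.
\end{proof}

%------------------------------------------------------------------
\section{Positive Matrices}\label{sec-positive}
%------------------------------------------------------------------

Fix an integer $H\geq2$. A blocked matrix $M$ is \emph{positive} if its allowed entries are at least $1$, and $M_{*q}\ge H$ unless $q$ is a maximal thin block. Whenever $M\geq 0$ and its top row is at least $1$, let $G(M)$ be the graph with vertex matrix $I+M$, except that the sinks emit nothing, together with a source emitting $M_{*q}-1$ edges to $q$. The source is omitted if it has no edges.

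\begin{lem}\label{lem-moves}
If positive matrices $M$ and $M'$ differ by an elementary operation, then $G(M)$ and $G(M')$ are joined by bypasses or column moves, or their inverses. If there are no thin blocks, one of these suffices.
\end{lem}

\begin{proof}
By symmetry we consider additions. A column addition is a column move. Adding the zero row of a sink does nothing. Any other row addition is a bypass, unless it adds row $c$ to the top row when $M_{*c}=1$. In that case $c$ is a maximal thin block, and column $c$ is $e_*$. We obtain the same result by adding column $c$ to each column $q$ exactly $M_{cq}$ times.
\end{proof}

Let $a$ be an index in a thick block of a positive matrix. Explode $a$ so that a new vertex $x$ takes just one of its loops. Then bypass an edge from $a$ to $x$, and an edge from $x$ to $a$. This duplicates column $a$, and makes the new row $x$ equal to $e_a$ plus row $a$. We call the operation a \emph{splitting}. The result is positive and is equivalent to a stabilization. Positive matrices are \emph{linked} if they are joined, through positive matrices, by elementary operations, splittings and their inverses.

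An allowed position $(p,q)$ is \emph{rigid} if $q$ is thin, $p$ is thin or is $*$, and no block lies strictly between them. Elementary operations do not change rigid entries, and those of $M(E)$ are positive. For the rest of the paper, all blocked matrices are assumed to have positive rigid entries.

\begin{defn}
A blocked matrix is \emph{anchored} if in each thick block we have chosen a row, its \emph{anchor}, whose allowed entries are all positive. A \emph{realization} of it is a positive matrix obtained by adding, to each row other than the anchors, an integer combination of the rows of strictly lower blocks and the anchor of its own block, if there is one.
\end{defn}

To construct a realization, take $K>\max|M_{pq}|$ and work upward. To each row which is not an anchor, add $K$ times the sum of its anchor and the lower rows already constructed. Use $K+H$ in place of $K$ for the top row. Every allowed position which is not rigid gains at least this coefficient, so the result is positive. With the least $K$ we call it the \emph{standard} realization.

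\begin{lem}\label{lem-real}
Any two realizations of a matrix are linked, even for different choices of anchors. If $M$ and $M'$ are anchored at the same indices, and differ by a column operation or by an operation on a row which is not an anchor, then their realizations are linked.
\end{lem}

\begin{proof}
For a fixed choice of anchors, change one realization into the other a row at a time, working upward. The difference in the current row is an integer combination of the anchor and the current lower rows, all of which are nonnegative. Doing the additions before the subtractions preserves positivity. For two choices of anchors, apply the same argument to realizations which leave both sets of anchors unchanged.

For a column operation, use the above construction with the same $K$ for $M$ and $M'$. The results differ by that column operation. Adding a lower row or an anchor does not change the set of realizations. Finally, suppose that row $q$ is added to row $p$ in the same block, and neither is an anchor. The same addition turns a realization of $M$ into one of $M'$.
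\end{proof}

We now supply an arbitrary blocked matrix $M$ with anchors. In each thick block $I$ choose an index $a_I$ and adjoin an index $x_I$. Move column $a_I$ of $M$ to position $x_I$, leaving zeros behind. Let the new row $x_I$ be the vector $z_I$ which has a $1$ in every allowed position. Call this matrix $M^\sharp$, and anchor it at the rows $x_I$.

\begin{prop}\label{prop-link}
\begin{enumerate}
\item[(a)] If $M$ and $M'$ differ by an elementary operation, then the realizations of $M^\sharp$ and $M'^\sharp$ are linked.
\item[(b)] If $N$ is positive and is obtained from $M$ by adding an integer combination of the other rows to the top row, then $N$ is linked to the realizations of $M^\sharp$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Row operations are covered by Lemma~\ref{lem-real}. Suppose that column $p$ is added to column $q$, and make the corresponding addition in $M^\sharp$. We obtain $M'^\sharp$, except that one column has an excess of $\sum_{I\succeq p}e_{x_I}$. Column $a_I$ is $\sum_{J\succeq I}e_{x_J}$, so the excess is a combination of the columns $a_I$, $I\succeq p$, with short integer coefficients. Remove it, doing additions before subtractions. The anchors stay positive, so Lemma~\ref{lem-real} applies at each step.

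(b) Let $M_1$ be obtained from $M$ by duplicating each column $a_I$ as column $x_I$ and taking row $x_I$ to be $e_{a_I}$. Anchor it at the rows $a_I$. Splitting $N$ at every $a_I$ gives a realization of $M_1$.

Take the thick blocks $I$ in increasing order, and add column $a_I$ of $M_1$ to every other column $q\preceq I$. The anchors stay positive. In the end row $x_I$ is $z_I$, and each other row $v$ has become
$$v+\sum_Iv_{a_I}(z_I-e_{a_I}).$$
Now take the rows $x_I$ as anchors and subtract $\sum_Iv_{a_I}z_I$ from each such row. The result is $M^\sharp$, and Lemma~\ref{lem-real} covers every step.
\end{proof}

If we return to the standard realization after each operation, these proofs give the following estimates.
\begin{enumerate}
\item[(E1)] If the given matrices and $H$ are short, then every matrix which occurs is short. The rows other than the top row depend only on $M$ and $M'$, and not on $H$ or on the top row of $N$.
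\item[(E2)] If there is only one block and $H=2$, then the number of steps, and all entries which occur, are bounded by a polynomial in the dimension and the largest modulus of an entry of $M$ and $M'$. Here we take $N=M$ in (b).
\end{enumerate}

%------------------------------------------------------------------
\section{Graphs of Polynomial Size}\label{sec-size}
%------------------------------------------------------------------

A short matrix may describe exponentially many edges. We therefore write multiplicities in binary. The additional vertices would change the class of the unit, so they have to be paid for with edges from the source.

A \emph{token} at $v$ is a source with a single edge, which ends at $v$. A \emph{reservoir} is a set $X$ of vertices which contains no sink or cycle and receives no edge from outside $X$. Its \emph{content} consists of a token at $v\notin X$ for each path which ends at $v$, has positive length, and otherwise lies in $X$. A \emph{chain} of length $\ell$ over $v=v_0$ consists of vertices $v_1,\dots,v_\ell$, where $v_j$ emits exactly two edges, both to $v_{j-1}$.

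\begin{lem}\label{lem-reservoir}
A reservoir emitting $s$ edges can be made by moves to release its content, one token at a time, while the part not yet released has size $O(s)$.
\end{lem}

\begin{proof}
Keep a stack of tokens. When it is empty, split a remaining source of $X$ into tokens and put them on the stack. If the top token is at a vertex outside $X$, release it. Otherwise bypass its edge and split it into tokens. This is a depth-first search of an acyclic graph, so the stack never holds more than $s$ tokens.
\end{proof}

Apply this to a chain of length $k$ over $v$ which receives no edges from outside. The successive stages are reservoirs of size $O(k)$ holding each number of tokens at $v$ from $2^{k+1}-2$ down to $0$. We call them \emph{counters}. Since moves are reversible, a counter can accept tokens as well as release them.

\begin{prop}\label{prop-compress}
Suppose that $E$ and $F$ are joined by moves through graphs with at most $k$ vertices and fewer than $2^k$ edges. Suppose that each of these graphs satisfies
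\begin{equation}\label{eq-balance}
A_{wv}\le k(h_v+1)\quad\text{whenever $w$ is not a source,}
\end{equation}
where $h_v$ is the number of edges from sources to $v$. Then $E$ and $F$ are joined by moves through graphs of size polynomial in $k+|E|+|F|$.
\end{prop}

\begin{proof}
Let $G$ be one of the given graphs. A \emph{model} of $G$ consists of the vertices of $G$ other than sources, a chain over each of them, and a reservoir. We require that eliminating the chains and the reservoir gives $G$, up to merging sources. Thus $G$ is a model of itself. An edge to $v_j$ stands for $2^j$ edges to $v$, and a chain of length $\ell$ uses up $2^{\ell+1}-2$ of the $h_v$ edges from sources.

In the \emph{standard model} each chain is as long as possible, the remaining tokens are in counters, and each vertex of $G$ emits at most one edge to $v_j$ for $j<\ell$. By \eqref{eq-balance} it emits at most $4k$ edges to $v_\ell$. So the standard model has size $k^{O(1)}$.

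Any model can be brought to the standard one through graphs of size polynomial in its own size and $k$. First empty the reservoir into counters, breaking any token at $v_j$ into tokens at $v$ by the same depth-first search. To lengthen a chain, run that search backward to make two tokens at its last vertex, and merge them. Finally, use transfers to replace pairs of edges from a vertex of $G$ to $v_{j-1}$ by single edges to $v_j$.

It remains to carry out each move on some model of size $k^{O(1)}$. An explosion at a source does not change the models. For an explosion at another vertex $v$, write the two sets of edges separately in binary. Explode $v$, and then explode $v_1,v_2,\dots$ in turn to form chains over $v'$ and $v''$. To bypass an edge from $p$ to $m$, use a model in which this edge ends at $m_0$. If $p$ is a source, the edge is a token, and we shorten the chain over $m$ by one if that is needed to supply it. Now bypass the edge in the model. If $m$ becomes a source, it joins the reservoir. In each case the result is a model of the next graph, and the inverse moves follow by symmetry.
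\end{proof}

\begin{thm}\label{thm-size}
There is a constant $C$ with the following property. If two simple graphs with at most $n$ vertices are explosion-primitive equivalent, then they are joined by moves through simple graphs with at most $n^C$ vertices. In particular, $2^{n^{O(1)}}$ moves suffice.
\end{thm}

\begin{proof}
We prepare each graph in two stages.

In the first stage, eliminate from the top down all vertices other than sinks which cannot be reached from a cycle. Shrink each maximal thin cycle to a loop by eliminations. In each maximal thick component, choose a vertex emitting two edges within the component, and make a column move along one which is not a loop. The source now has an edge into that component. During this stage, multiplicities of edges not leaving sources are at most $2n$.

In the second stage, eliminate vertices until all but the source and the sinks have loops. The multiplicities count paths through an acyclic set of vertices, so they are short. The rows of the resulting matrix are nonnegative. For $n$ rounds, add row $q$ to row $p$ whenever $p\ne q,*$ and the $(p,q)$ entry is positive. This makes all allowed entries positive, and each addition at most doubles the largest entry. Finally, make enough splittings for Lemmas~\ref{lem-inv} and \ref{lem-cancel} to apply. We arrive at graphs $G(M)$ and $G(M')$, where $M$ and $M'$ are short and equivalent.

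Join $M$ to $M'$ by Corollary~\ref{cor-chain}. By (E1) we can choose a short $H$ which exceeds, by at least $2$, every entry outside the top row that occurs in the second stage or when Proposition~\ref{prop-link} is applied along this chain.

Now repeat the preparation, but enlarge the source between the two stages. A token in a maximal thick component can be moved by bypasses to a vertex which emits two edges within the component. One more bypass gives two tokens in the component. We keep one and move the other to any vertex reachable from there. At a maximal loop $c$, making a column move along every other edge leaving $c$ adds a positive multiple of row $c$ to the top row, and changes nothing else. Those tokens can also be moved downward. In this way we make $h_v$ short and at least $H$ at every vertex $v$ other than the source and the maximal thin blocks.

We have only added rows to the top row. So the second stage now produces positive matrices $N$ and $N'$ which are related to $M$ and $M'$ as in Proposition~\ref{prop-link}(b). By that proposition, $N$ and $N'$ are linked through short matrices, and Lemma~\ref{lem-moves} turns the link into moves.

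All the graphs visited have polynomially many vertices and short multiplicities. We check \eqref{eq-balance} for a suitable polynomial $k\geq2n$. It is clear until the source has been enlarged. From then on, a maximal thin block receives at most one edge not leaving a source, and so does a vertex split off from it. Every other vertex has $h_v\ge H-1$, with one exception. The exception is a vertex being eliminated, and it loses its edges from sources only after all its other incoming edges are gone. Proposition~\ref{prop-compress} and Lemma~\ref{lem-simple} now give the first assertion. The second follows because a shortest sequence does not repeat a graph.
\end{proof}

%------------------------------------------------------------------
\section{Classification}\label{sec-class}
%------------------------------------------------------------------

\begin{thm}\label{thm-pspace}
Each of the following relations between finite graphs can be decided in polynomial space:
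\begin{enumerate}
\item[(i)] explosion-primitive equivalence;
\item[(ii)] flow equivalence of the associated shifts of finite type;
\item[(iii)] Morita equivalence of the graph $C^*$-algebras;
\item[(iv)] isomorphism of the graph $C^*$-algebras.
\end{enumerate}
\end{thm}

\begin{proof}
By Savitch's theorem \cite{savitch}, nondeterministic algorithms suffice. We may replace the graphs by their complete explosions. For (i), guess the moves of Theorem~\ref{thm-size} one at a time.

For (ii), first delete sinks repeatedly. In each of (ii)--(iv), guess an isomorphism of the posets, and compute short matrices $M,M'$ by the two stages above, making at least three splittings in each thick block. Apart from their sources, $G(M)$ and $G(M')$ are in the standard form of \cite{ERRS}. That is, corresponding blocks have equal sizes, every vertex other than a sink has a loop, and reachability is witnessed by edges. Moreover each thick block has at least three vertices, two loops at each vertex, and two $1$'s in its Smith form.

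Call blocked matrices $GL$-equivalent if \eqref{eq-equiv} holds with determinants $\pm1$ permitted in the thick blocks. The known classifications say that the relation holds if and only if, for some isomorphism of the posets,
\begin{enumerate}
\item[(ii)] $M$ and $M'$ are equivalent after their top rows are deleted (\cite[Theorem 3.4]{boyle}; see \cite[Appendix]{BS});
\item[(iii)] they are $GL$-equivalent after their top rows are deleted \cite[Theorems 3.1 and 14.2]{ERRS};
\item[(iv)] they are $GL$-equivalent (\cite[Section 14]{ERRS}, \cite[Section 5]{AER}).
\end{enumerate}
By guessing the determinants and negating rows and columns, we reduce $GL$-equivalence to equivalence. Corollary~\ref{cor-chain}, whose proof applies equally without a top row, lets us verify equivalence by guessing elementary operations while storing only one short matrix.
\end{proof}

We turn to strongly connected graphs. There is now a single thick block, and we write $M=(u;B)$, where $u$ is the top row. Let $K(B)$ be the quotient of $\Z^d$ by the rows of $B$.

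\begin{lem}\label{lem-short}
Let $(u;B)$ and $(u';B')$ be short. Suppose that $\det(-B)=\det(-B')$ and $(K(B),[u])\cong(K(B'),[u'])$. After polynomially many stabilizations, the two matrices are joined by polynomially many elementary operations. The hypotheses can be tested, and the operations found, in polynomial time.
\end{lem}

\begin{proof}
Stabilize to a common size $d\geq3$. Using Smith forms, identify both groups with $\Z^r\oplus T$, where $T$ is finite, so that the distinguished elements are $(\delta e_1,t)$ and $(\delta e_1,t')$. Here $\delta\geq0$, and $\delta=0$ if $r=0$. The hypothesis gives endomorphisms $f,g$ of $T$ with $f(t)\equiv t'$ and $g(t')\equiv t$ modulo $\delta T$. Such endomorphisms can be found by solving linear congruences.

Conversely, any such $f,g$ yield a pointed isomorphism. Take the Fitting decompositions $T_1\oplus T_0$ for $gf$ and $T_1'\oplus T_0'$ for $fg$, with $T_0$ and $T_0'$ the nilpotent parts. Then $f$ maps $T_1$ isomorphically onto $T_1'$, so $T_0\cong T_0'$ and $f|_{T_1}$ extends to an automorphism $\tau$ of $T$. Since $t\in T_1+\delta T$, we have $\tau(t)\equiv t'$ modulo $\delta T$. A homomorphism $\Z^r\to T$ absorbs the difference. All of this takes polynomial time.

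Let short matrices $X,Y$ induce the resulting isomorphism and its inverse. Let $V$ be the following composite of automorphisms of $\Z^{2d}$:
$$(x,y)\mapsto(x-yY,y),\qquad (x,y)\mapsto(x,y+xX),\qquad (x,y)\mapsto(y,x).$$
It carries the row lattice of $B\oplus(-I)$ onto that of $B'\oplus(-I)$, and it carries $(u,0)$ to $(u',0)$ modulo that lattice. Hermite forms now give a short triangular unimodular $U$ with $UMV=M'$, for the stabilized matrices. If $\det B\ne0$, the hypothesis gives $\det U=\det V$. If $\det B=0$, we arrange this by negating a zero row of the Hermite form. If both determinants are $-1$, negate the row and column of a stabilizing index.

We have polynomially many powers of elementary operations, with short exponents. It remains to shorten the powers, and for this we use a known device (see \cite{riley}). The operations adding $x$ times row $q$ and $y$ times row $q'$ to a third row form a copy of $\Z^2$. Conjugation by an elementary operation on rows $q,q'$ adds or subtracts one coordinate to or from the other. Let $\varphi$ be the golden ratio, and start from $(c,y)$ with $|c-\varphi y|\le1$. Subtract the coordinate of smaller modulus from the other, and restore the approximate ratio by a bounded number of unit steps. Repeating this reaches $0$ in $O(\log(2+|c|))$ steps. So $(c,y)$ is a word of that length. By symmetry so is $(c,-y)$, and hence so are $(2c,0)$ and $(2c+1,0)$. Columns are treated in the same way.
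\end{proof}

\begin{lem}\label{lem-binary}
Suppose that two matrices with one block and polynomially bounded entries are joined by polynomially many elementary operations. Then they are joined by polynomially many elementary operations, stabilizations and destabilizations, through matrices with polynomially bounded entries.
\end{lem}

\begin{proof}
The entries along the given sequence have modulus less than $2^L$ for a polynomial $L$. A \emph{binary form} of $M$ has indices $q_0,\dots,q_L$ for each index $q$ of $M$. For $j\ge1$, its row $q_j$ is $2e_{q_{j-1}}-e_{q_j}$. Its remaining rows become those of $M$ under the substitution $e_{q_j}=2^je_q$. We reach a binary form of either end matrix by stabilizing and then subtracting twice column $q_j$ from column $q_{j-1}$, for $j=1,\dots,L$.

If $\sum_jd_j2^j=0$ and $|d_j|\le K$, then the carries $2^{-j}\sum_{i<j}d_i2^i$ are integers of modulus at most $K$. So two binary forms of $M$ with polynomially bounded entries differ by polynomially many additions and subtractions of the rows $q_j$, $j\geq1$. In particular we can always return to a binary form whose remaining rows have entries $0,\pm1$.

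A row operation on $M$ is performed directly on the binary form. To add column $p$ to column $q$, add column $p_j$ to column $q_j$ for every $j$, and then subtract row $q_j$ from row $p_j$ for $j\ge1$.
\end{proof}

\begin{thm}\label{thm-irred}
Let $E$ and $F$ be strongly connected simple graphs with no sinks and at most $n$ vertices. Then $\mathcal G_E\cong\mathcal G_F$ if and only if $E$ and $F$ are joined by $n^{O(1)}$ moves through simple graphs. In polynomial time one can find such moves or determine that there are none.
\end{thm}

\begin{proof}
Moves preserve the groupoid \cite{DS}. If $E$ is a cycle, the finite unit space of $\mathcal G_E$ determines $E$, so assume that neither graph is a cycle. By \cite{MM}, the groupoids are isomorphic exactly when the graphs have the same $\det(I-A)$ and isomorphic pointed groups $(K(A-I),[(1,\dots,1)])$. These data are invariants of the stable equivalence class of $M(E)$.

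We first reach a positive matrix, with $H=2$, in polynomially many moves. Eliminate all vertices of in-degree one. They form a forest, so the number of edges remains polynomial. If a single vertex is left besides the source, explode it. Each vertex of the component now receives at least two edges from the component. So the sum $\rho$ of the rows of $A-I$ on the component has all entries at least $1$.

Fix a vertex $p$. Take the other vertices in order of increasing distance from $p$, and bypass one edge from $p$ to each. Row $p$ becomes $\rho$. Then take the vertices $v\neq p$ in order of decreasing distance to $p$. Bypass edges along a shortest path until $v$ points to $p$, and add row $p$ twice to row $v$. The rows used along the path have not yet been changed, so the entries remain polynomial. Finally, add one column to all the others, and then one of those to it. The matrix is now positive.

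Apply Lemmas~\ref{lem-inv}, \ref{lem-short} and \ref{lem-binary} to the two positive matrices. We follow the resulting sequence of matrices $M$ by the standard realizations of $M^\sharp$. By Proposition~\ref{prop-link} and (E2), the two ends and each elementary operation cost polynomially many steps.

Consider a stabilization $M^+$ of $M$, with new index $x$. Replacing columns $(a,x)$ of $M^+$ by $(-x,a)$, and then adding column $a$ to all the others, gives $M^\sharp$. So the standard realization $N$ of $M^\sharp$ is joined to $M^+$ by polynomially many elementary operations with polynomially bounded entries. Part (b) of the proposition links $N$ to the realizations of $N^\sharp$, and part (a) links these to the realizations of $(M^+)^\sharp$, again at polynomial cost.

Lemmas~\ref{lem-moves} and \ref{lem-simple} convert the whole link into polynomially many moves on simple graphs. Each construction above takes polynomial time.
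\end{proof}

\begin{ex}
The two $4\times4$ matrices in \cite[Section 4]{DS} have isomorphic pointed $K_0$-groups but are not primitively equivalent, and Drinen and Sieben could not determine whether explosions would connect them. Both have $\det(I-A)=-12$. Hence they are explosion-primitive equivalent.
\end{ex}

%------------------------------------------------------------------
\section{Counterexamples}\label{sec-counter}
%------------------------------------------------------------------

We show that the bound on the number of moves in Theorem~\ref{thm-irred} fails for general graphs. We use the classical encoding of a linear map by four subspaces, together with the orders of conductor $5^k$ in $\Q(\sqrt5)$. Lagarias \cite{lagarias} used such orders to produce Pell equations with very large solutions.

\begin{lem}\label{lem-pell}
For each $k\geq1$ there are $X,X'\in M_2(\Z)$, with entries $2^{O(k)}$, which are conjugate in $SL_2(\Z)$, and such that every conjugating matrix in $GL_2(\Z)$ has norm at least $\varphi^{5^k/2}\,2^{-O(k)}$.
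\end{lem}

\begin{proof}
Put $f=5^k$ and $m=(f-1)/2$, which is even. The lattices $\Lambda=\Z+f\Z[\varphi]$ and $\Lambda'=\varphi^m\Lambda$ lie between $f\Z[\varphi]$ and $\Z[\varphi]$. Choose equally oriented bases for them with coordinates at most $f$, and let $X,X'$ represent multiplication by $f\varphi$. Multiplication by $\varphi^m$ gives a conjugacy of determinant $1$.

Every conjugacy is multiplication by some $\alpha\in\Q(\varphi)$ with $\alpha\Lambda=\Lambda'$. Then $\alpha\varphi^{-m}=\pm\varphi^j$ is a unit of the ring $\Lambda$. Since $\varphi^j=F_j\varphi+F_{j-1}$, the Fibonacci number $F_j$ is divisible by $5^k$. The numbers $F_j$ and $j$ have the same $5$-adic valuation, so $f$ divides $j$. Hence $\alpha=\pm\varphi^i$ with $|i|\geq m$, which gives the bound.
\end{proof}

\begin{thm}\label{thm-lower}
There is $c>0$ such that, for all large $n$, there are explosion-primitive equivalent simple graphs with at most $n$ vertices, no sinks, and five components, all thick, which cannot be joined by fewer than $2^{cn}$ moves through simple graphs.
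\end{thm}

\begin{proof}
Take four incomparable thick blocks $J_1,\dots,J_4$ below a fifth thick block. Define $M_X$ as follows. The diagonal block at $J_i$ is $\operatorname{diag}(0,0,i+1)$. For $x\in\Z^2$, let $x^{(i)}$ be the copy of $x$ in the first two coordinates of $J_i$. The fifth block has the four rows
$$x^{(3)}-x^{(1)}-x^{(2)},\qquad x^{(4)}-x^{(1)}-(xX)^{(2)}\qquad(x=e_1,e_2),$$
and the top row is zero. For $X,X'$ as in Lemma~\ref{lem-pell}, the matrices $M_X$ and $M_{X'}$ are equivalent.

Take the standard realizations of $M_X^\sharp$ and $M_{X'}^\sharp$, with $H=2^{O(k)}$ larger than all entries outside their top rows. They are linked by Proposition~\ref{prop-link}. Their graphs have a bounded number of vertices, so they have standard models of size $O(k)$. Let $E$ and $F$ be the complete explosions of these models. They are explosion-primitive equivalent simple graphs with $O(k)$ vertices.

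Let $K(E)=K(A-I)$, and let $K_i$ be the subgroup generated by the vertices of the $i$-th minimal component. The torsion subgroup of $K_i$ has order $i+1$. Modulo torsion, the sum of the $K_i$ is $\Z^2\oplus\Z^2$, and the $K_i$ are the two axes, the diagonal, and the graph of $X$. The same holds for $F$ with $X'$.

Each move induces an isomorphism of these groups which preserves the family of subgroups coming from minimal components. A transfer fixes the generators. An explosion sends $v$ to $v'+v''$, and its inverse sends each of $v',v''$ to the sum of the ranges of its edges. So $N$ moves through simple graphs induce an isomorphism $\theta:K(E)\to K(F)$ which sends each vertex to a sum of at most $(O(k)+N)^N$ vertices.

Because of the torsion, $\theta$ preserves the label of each $K_i$. Modulo torsion it therefore acts on the two axes by the same $g\in GL_2(\Z)$, and $Xg=gX'$. Each basis vector of the first axis is a sum of $O(k)$ vertices of $E$. Each vertex of $F$ has coordinates $2^{O(k)}$ in the basis of $K(F)$ modulo torsion given by the two axes and the fifth block. By Lemma~\ref{lem-pell},
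$$\varphi^{5^k/2}\le2^{O(k)}(O(k)+N)^N.$$
Thus $N\geq2^k$ for large $k$. Take $k$ to be a small constant multiple of $n$.
\end{proof}

Together, Theorems~\ref{thm-size} and \ref{thm-lower} show that the largest number of moves needed between equivalent simple graphs on at most $n$ vertices is $2^{n^{\Theta(1)}}$. We have not tried to make the exponents small. We have also not addressed whether groupoid isomorphism agrees with explosion-primitive equivalence beyond the strongly connected case. Theorem~\ref{thm-lower} shows that a list of moves cannot serve as a short certificate of equivalence, and it would be interesting to know whether the problems in Theorem~\ref{thm-pspace} have short certificates of another kind.

\end{document}
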